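\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\forb}{\mathrm{forb}}
\newcommand{\Av}{\mathrm{Avoid}}
\newcommand{\ncols}[1]{\|#1\|}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}

\title{A Short Proof for Unavoidable Multicoloured Configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh and Bollob\'as showed that a $(0,1)$-matrix with enough distinct columns contains, up to row and column permutations, the $\ell\times\ell$ identity matrix, its complement, or the $\ell\times\ell$ triangular matrix. Anstee and Lu showed that $2^{c\ell^2}$ columns are enough, and extended this to matrices on $r$ symbols.

We give a short, self-contained proof of their theorem, with smaller constants. Delete rows for as long as the columns stay distinct. By Ramsey's theorem only $2^{O(\ell)}$ rows are left, and by the pigeonhole principle each column can be recovered from $O(\ell)$ of its entries.
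\end{abstract}

\section{Introduction}

We follow the notation of Anstee and Lu \cite{AL}. An \emph{$r$-matrix} has its entries in $\{0,1,\ldots,r-1\}$, and it is \emph{simple} when its columns are distinct. The number of columns of $A$ is $\ncols{A}$, and the entry of a column $\alpha$ in row $i$ is $\alpha(i)$. We write $F\prec A$, and call $F$ a \emph{configuration} in $A$, when some submatrix of $A$ becomes $F$ after its rows and columns are permuted. For a family $\cF$ of matrices, $\Av(m,r,\cF)$ is the set of simple $m$-rowed $r$-matrices with no configuration in $\cF$, and
$$\forb(m,r,\cF)=\max\{\ncols{A} : A\in\Av(m,r,\cF)\}.$$

For symbols $a\ne b$ define two $\ell\times\ell$ matrices. The $(i,j)$ entry of $I_\ell(a,b)$ is $a$ if $i=j$ and $b$ otherwise. The $(i,j)$ entry of $T_\ell(a,b)$ is $a$ if $i>j$ and $b$ otherwise. Put $I_\ell=I_\ell(1,0)$, $I_\ell^c=I_\ell(0,1)$ and $T_\ell=T_\ell(0,1)$. Forbidding these three matrices bounds the number of columns, whatever the number of rows. This goes back to Ding, Oporowski, Oxley and Vertigan \cite{DOOV}, and Balogh and Bollob\'as gave the following estimate.

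\begin{thm}[\cite{BB}]\label{BB}
If $\ell\ge2$, then $\forb(m,2,\{I_\ell,I_\ell^c,T_\ell\})\le(2\ell)^{2^\ell}$.
\end{thm}

With $a,b$ ranging over $\{0,1,\ldots,r-1\}$, let
\begin{align*}
\cT_\ell(r)&=\{I_\ell(a,b):a\ne b\}\cup\{T_\ell(a,b):a\ne b\},\\
\cT'_\ell(r)&=\{I_\ell(a,b):a\ne b\}\cup\{T_\ell(a,b):a<b\}.
\end{align*}
Thus $\cT'_\ell(r)\subseteq\cT_\ell(r)$ and $\cT'_\ell(2)=\{I_\ell,I_\ell^c,T_\ell\}$. The main theorem of \cite{AL} states that $\forb(m,r,\cT_\ell(r))\le2^{c_r\ell^2}$ for a constant $c_r$, and that
$$\forb(m,2,\{I_\ell,I_\ell^c,T_\ell\})\le 2^{c_2(\ell^2+\ell)}\quad\text{with}\quad c_2\le6\log_26<15.51.$$
We prove it in the following slightly stronger form.

\begin{thm}\label{main}
For all $r\ge2$ and $\ell,m\ge1$,
$$\forb(m,r,\cT_\ell(r))\le\forb(m,r,\cT'_\ell(r))\le r^{6r(r-1)^3\ell(\ell-1)}.$$
In particular, $\forb(m,2,\{I_\ell,I_\ell^c,T_\ell\})\le2^{12\ell(\ell-1)}$.
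\end{thm}

So one may take $c_r=6r(r-1)^3\log_2r$, where \cite{AL} has $30\binom r2^2\log_2r$.

The proof in \cite{AL} decomposes the matrix recursively into matrices with repeated columns. It bounds the depth and the branching of the resulting tree, solves a recurrence, and makes a separate calculation for $r=2$. Our proof needs none of these steps. Once the superfluous rows are deleted, each row has two columns that differ in that row alone, and Ramsey's theorem applies directly to the whole matrix.

Two later papers are close to ours. Hons \cite{Hons} studies $(0,1)$-matrices of bounded VC-dimension. He uses the Sauer--Shelah lemma \cite{Sauer,Shelah} in a greedy construction of a $k\times2k$ submatrix like the one in \cite{AL}, whose paired columns agree on one side of the diagonal. Although he does not state this, his lemma and the Ramsey argument of \cite{AL} together give $2^{O(\ell^2)}$ for $r=2$. Our pairs agree on both sides of the diagonal, which simplifies the colouring, and we need neither the greedy construction nor a shattering lemma. Hanneke and Shaeiri \cite{HS} recently proved the bound $\ell^{O(\ell)}$ conjectured in \cite{BB}, and extended it to larger alphabets. Their result is asymptotically stronger than Theorem~\ref{main}, and we do not recover it. Its proof, which joins smaller patterns into larger ones over many levels, is considerably longer.

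The individual ideas below have earlier sources. Pairs of columns that differ in a single row are the starting point of the usual proof of Bondy's theorem \cite{Bondy}. Three devices in Lemma~\ref{rows} come from \cite{AL}: colouring an edge by the entries on both sides of the diagonal, choosing the diagonal afterwards, and taking alternate rows and columns. The keys of Section~\ref{counting} are a form of the teaching sets of Goldman and Kearns \cite{GK}, taken relative to an order as in \cite{ZLHZ}. That a minimal set of this kind yields a star is an observation of Hanneke and Yang \cite[Lemma 14]{HY}. Our contribution is to combine these into a direct proof that treats every $r$ alike.

\section{Counting Columns}\label{counting}

Forbidding the matrices $I_\ell(a,b)$ already makes the number of columns polynomial in the number of rows. For $r=2$ this is a weak form of the Sauer--Shelah bound.

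\begin{lemma}\label{columns}
Let $A$ be a simple $m$-rowed $r$-matrix with $I_\ell(a,b)\nprec A$ for all $a\ne b$. Then
$$\ncols{A}\le\bigl((r-1)m+1\bigr)^{(r-1)^2(\ell-1)}.$$
\end{lemma}

\begin{proof}
List the columns in nondecreasing order of their number of nonzero entries. Call a set $S$ of rows a \emph{key} for the column $\alpha$ if $\alpha$ has no zero on $S$ and no earlier column agrees with $\alpha$ on $S$. The set of all rows where $\alpha$ is nonzero is a key, since any other column that agrees with $\alpha$ there has more nonzero entries.

Choose a minimal key $S$ for $\alpha$. For each $i\in S$, minimality gives an earlier column $\beta_i$ that agrees with $\alpha$ on $S\setminus\{i\}$, and $\beta_i(i)\ne\alpha(i)$ because $S$ is a key. Label $i$ with the pair $(\beta_i(i),\alpha(i))$. As $\alpha(i)\ne0$, there are $(r-1)^2$ possible labels. If $\ell$ rows had the same label $(a,b)$, these rows and their columns $\beta_i$ would form $I_\ell(a,b)$. Hence $|S|\le t$, where $t=(r-1)^2(\ell-1)$.

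The set $\{(i,\alpha(i)):i\in S\}$ determines $\alpha$, which is the first column having these entries. This set consists of at most $t$ of the $(r-1)m$ pairs (row, nonzero symbol), and there are at most $((r-1)m+1)^t$ such sets.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use Ramsey's theorem with the classical bound (see \cite{GG}), and recall its proof.

\begin{prop}\label{ramsey}
Let $q\ge2$ and $k_1,\ldots,k_q\ge1$, and put $s=\sum_j(k_j-1)$. If the edges of a complete graph on at least $q^s$ vertices are coloured with $1,\ldots,q$, then for some $j$ there is a clique of colour $j$ on $k_j$ vertices.
\end{prop}

\begin{proof}
If some $k_j=1$, take any vertex. Otherwise fix a vertex $v$. At least $\lceil(q^s-1)/q\rceil=q^{s-1}$ of its edges have the same colour $j$. Apply induction on $s$ to their other ends, with $k_j$ lowered by one, and add $v$ if the clique found has colour $j$.
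\end{proof}

\begin{lemma}\label{rows}
Let $A\in\Av(m,r,\cT'_\ell(r))$, and suppose that deleting any one row of $A$ creates a repeated column. Then $m<r^{2r(r-1)(3\ell-2)}$.
\end{lemma}

\begin{proof}
For each row $i$ choose two columns $\alpha_i$ and $\alpha_i'$ that differ in row $i$ only. For $i<j$, give the edge $ij$ of $K_m$ the colour
$$\bigl(\alpha_i(j),\,\alpha_j(i)\bigr).$$
Exchanging $\alpha_i$ with $\alpha_i'$ changes no colour.

Suppose that $m\ge r^{2r(r-1)(3\ell-2)}$. Apply Proposition~\ref{ramsey} with $q=r^2$, asking for $(r-1)(\ell-1)+1$ vertices in each of the $r$ colours $(a,a)$, and for $2\ell$ vertices in each of the other $r(r-1)$ colours. Then $s=r(r-1)(3\ell-2)$, so one of two cases occurs.

\medskip
\noindent{\bf Case 1:} Some $(r-1)(\ell-1)+1$ rows form a clique of colour $(a,a)$.

By exchanging $\alpha_i$ with $\alpha'_i$ where necessary, arrange that $\alpha_i(i)\ne a$ for every row $i$ of the clique. For $\ell$ of these rows, $\alpha_i(i)$ takes the same value $d$. These $\ell$ rows and their columns $\alpha_i$ form $I_\ell(d,a)$.

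\medskip
\noindent{\bf Case 2:} Some $2\ell$ rows form a clique of colour $(a,b)$ with $a\ne b$.

Reversing the order of these rows exchanges the roles of $a$ and $b$. So we may assume that $a<b$ and that the rows are numbered $1,\ldots,2\ell$, with $\alpha_j(i)=a$ for $i>j$ and $\alpha_j(i)=b$ for $i<j$. Rows $1,3,\ldots,2\ell-1$ and columns $\alpha_2,\alpha_4,\ldots,\alpha_{2\ell}$ form $T_\ell(a,b)$.

\medskip
In both cases the $\ell$ chosen columns differ on the chosen rows, so they are distinct columns of $A$. Thus $A$ has a configuration in $\cT'_\ell(r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first inequality holds because $\cT'_\ell(r)\subseteq\cT_\ell(r)$. For the second, let $A\in\Av(m,r,\cT'_\ell(r))$, where we may assume $\ncols{A}\ge2$. Delete rows one at a time for as long as the matrix stays simple. This keeps all $\ncols{A}$ columns and creates no new configuration. If $m'$ rows remain, Lemma~\ref{rows} gives
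$$(r-1)m'+1\le r\cdot r^{2r(r-1)(3\ell-2)}\le r^{6r(r-1)\ell}.$$
Lemma~\ref{columns}, applied to the same $m'$-rowed matrix, now gives
$$\ncols{A}\le\left(r^{6r(r-1)\ell}\right)^{(r-1)^2(\ell-1)}=r^{6r(r-1)^3\ell(\ell-1)}.$$
For $r=2$ this is $2^{12\ell(\ell-1)}$.
\end{proof}

\end{document}
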